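# Incommensurate Order in Place of Phase Separation for Spinless Fermions in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The phase diagram of repulsive spinless fermions on the hypercubic lattice is re-examined for $d\to\infty$ without assuming a form for the order parameter. Uhrig and Vlaming found an incommensurate ground state only for $0.572<U<1.914$. For all other $U$ they found phase separation between the AB charge density wave (AB-CDW) and the homogeneous phase (HOM). We derive the interface tension between these two phases and prove that it is negative at $T=0$ for every $0<U\le 2.2$. In this range the exact ground state has incommensurate order throughout the supposed coexistence region. Thus the lower threshold is zero and the upper one is at least $2.2$. At sufficiently weak coupling the two phases do not coexist at any temperature, and the accepted critical doping at $T=0$ is too small already in leading order.

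## 1 Introduction

The limit of infinite dimensions [1, 2] is one of the few settings in which the phases of doped, interacting fermions can be compared analytically. For spinless fermions with nearest neighbour repulsion only the Hartree diagram survives [2]. This does not solve the model, because the best density profile must still be found among infinitely many.

Uhrig and Vlaming [3] compared the HOM phase, the AB-CDW and an incommensurate phase described by a product ansatz of constant amplitude. Their numerical evaluation gave an incommensurate ground state only between $U_{\rm IPL}=0.572$ and $U_{\rm IPH}=1.914$. Outside this window they obtained AB-CDW/HOM phase separation up to a doping $\delta_{\rm PS}$.

In the present paper we prove three statements for $d\to\infty$.

1. At $T=0$, for **all $0<U\le2.2$** and all $0<\delta<\delta_{\rm PS}$, the exact energy is strictly below that of the phase separated state. Every ground state has incommensurate order, in the sense of sect. 2.2.
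2. There is $U_0>0$ such that for $U\le U_0$ the same holds for the equilibrium state in every AB-CDW/HOM coexistence region, **at every temperature**.
3. For $U\to0$ at $T=0$, the energy gain reaches a fixed fraction of the condensation energy. Incommensurate order extends to $(1+c_1)\delta_{\rm PS}$, with $c_1>0$ independent of $U$.

Weak coupling phase separation was also derived by van Dongen for the extended Hubbard model in high dimensions [4]. It appears in later studies of the spinless model [5, 6]. Charlier, Langmann and Lenells [7] proved that mixed regions exist in restricted Hartree–Fock theory of the two-dimensional Hubbard model. They left open whether the true state there is a mixture or is modulated.

The mechanism used here has well-known relatives. A negative interface energy underlies type II superconductivity [8], and amplitude modulation underlies the Larkin–Ovchinnikov state [9]. Domain walls are found in mean-field studies of doped antiferromagnets in two and three dimensions [10, 11], and for spinless fermions at infinite repulsion in two dimensions [12]. For $d\to\infty$ the tension has a closed form, so its sign can be proved and the conclusion carried over to the exact many-body state.

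Sect. 2 introduces the model, the order parameter and the tension. Statements 1 and 3 are derived in sect. 3 and statement 2 in sect. 4. A discussion follows in sect. 5.

## 2 Hamiltonian and limit of infinite dimensions

### 2.1 Model and two-sublattice states

Take a periodic lattice of even side $L$ with $N=L^d$ sites. The limit $L\to\infty$ precedes $d\to\infty$. Let $P_{ij}=1/(2d)$ for nearest neighbours and zero otherwise, $K=-\sqrt{2d}\,P$, and $\hat m_i=\hat n_i-\frac12$. The Hamiltonian is

$$\hat H=\sum_{ij}K_{ij}\hat c_i^+\hat c_j+\frac U2\sum_{ij}P_{ij}\hat m_i\hat m_j .\tag{1}$$

This is the model of ref. [3] in the same units, with the chemical potential $\nu$ measured from $U/2$. By particle-hole symmetry we take $\nu\ge0$ and $\delta=n-\frac12\ge0$.

The eigenvalues of $P$ are $\eta_{\vec k}=d^{-1}\sum_n\cos k_n$. The eigenvalues $\epsilon$ of $K$ acquire the density $\rho(\epsilon)=\rho_0g(\epsilon)$, where $g=e^{-\epsilon^2/2}$ and $\rho_0=1/\sqrt{2\pi}$. Gaussian averages are written $\langle\cdot\rangle$, site averages carry a bar, and $v:=U\rho_0$.

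For a one-particle density matrix $\gamma$, with $m_i=\gamma_{ii}-\frac12$ and fermionic entropy $\mathcal S(\gamma)$, put

$$\Omega[\gamma]=\frac1N\big[\operatorname{tr}K\gamma-T\mathcal S(\gamma)\big]+\frac U2\,\overline{mPm}-\nu\,\overline m .\tag{2}$$

The exchange energy is negative, so (2) bounds the grand potential of the corresponding quasi-free state from above.

Let $\varphi(E)=-T\ln[2\cosh(E/2T)]$, which is $-|E|/2$ at $T=0$. Sublattice potentials $-a\pm\Delta$ give

$$\phi(a,\Delta)=\tfrac12\sum_\pm\langle\varphi(\pm E-a)\rangle,\qquad E=\sqrt{\epsilon^2+\Delta^2}.$$

The best two-sublattice grand potential is

$$\Omega_*(\nu)=\min_{|\delta|+|b|\le1/2}\Big\{\sup_{a,\Delta}\,[\phi+a\delta+\Delta b]+\frac U2(\delta^2-b^2)-\nu\delta\Big\}.\tag{3}$$

Its minimisers satisfy the Hartree equations

$$\delta=-\partial_a\phi,\qquad b=-\partial_\Delta\phi,\qquad a=\nu-U\delta,\qquad\Delta=Ub,\tag{4}$$

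and a solution has $\Omega=\phi+\Delta^2/2U-U\delta^2/2$.

We call $\nu$ a *Maxwell point* if (3) is attained both by an AB-CDW $(a_1,\delta_1,\Delta>0)$ and by the HOM solution $(a_2,\delta_2)$. Phase separation then gives the free energy $\Omega_*+\nu\delta$ between $\delta_1$ and $\delta_2$. We write

$$c=a_1-a_2=U(\delta_2-\delta_1),\qquad\kappa=c/\Delta .$$

### 2.2 Incommensurate order

As in ref. [3], incommensurability is measured by $\eta_{\vec k}$. For any many-body state let $C(\vec k)$ be the expectation value of $N^{-1}|\sum_je^{i\vec k\cdot\vec r_j}\hat m_j|^2$, and define

$$W=\frac1N\sum_{\vec k}\eta_{\vec k}^2\,(1-\eta_{\vec k}^2)\,C(\vec k).\tag{5}$$

In the HOM phase, the AB-CDW and their macroscopic mixtures, $W=O(1/d)$. If $W$ stays positive as $d\to\infty$, a finite part of the total weight $N^{-1}\sum C=\frac14$ lies at values of $\eta$ away from $0$ and $\pm1$. Those wave vectors fill an exponentially small part of the Brillouin zone. This is what we mean by incommensurate order.

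**Lemma.** *Fix $U,T,\nu$. Along any sequence of many-body states with $d\to\infty$ and $W\to0$, the lower limit of the grand potential per site is at least $\Omega_*(\nu)$.*

The proof is in appendix A.

Suppose that at a Maxwell point some trial state has $\limsup_d\Omega[\gamma]<\Omega_*$. Any $\delta$ strictly between $\delta_1$ and $\delta_2$ is a convex combination of the trial doping, with positive weight, and one of the two end points. The exact free energy $f_d(\delta)$ is convex. Together with the lemma this gives

$$\limsup_{d\to\infty}f_d(\delta)<\Omega_*+\nu\delta,\qquad \liminf_{d\to\infty}\,\liminf_{L\to\infty}W>0 .\tag{6}$$

The second inequality holds in the canonical Gibbs state, or in any ground state at $T=0$. It remains to find such a trial state.

### 2.3 Tension between AB-CDW and HOM

Divide the lattice directions into two groups with fractions $1-h$ and $h$. Let $Z_0,Z=\pm1$ be the parities of the coordinate sums in the two groups. We put the AB-CDW on the layers $Z=1$ and the HOM phase on the layers $Z=-1$. Each site then has a fraction $h$ of its neighbours in the other phase.

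Multiplication by $Z_0$ and $Z$ joins the plane waves into blocks of four. In a block,

$$Z_0=\sigma_1,\qquad K=\sqrt{1-h}\,\epsilon\,\sigma_3+uX,$$

where $\sigma_i$ are Pauli matrices and $X$ flips $Z$. For $d\to\infty$, $\epsilon$ and $u$ are independent centred Gaussians of variances $1$ and $h$.

Let $H_0$ equal $\epsilon\sigma_3+\Delta\sigma_1-a_1$ for $Z=1$ and $\epsilon\sigma_3-a_2$ for $Z=-1$. Label its eigenvectors in these sectors by $l$ and $l'$. With the Fermi function $f_{\rm F}$, take

$$\gamma=e^{uA}f_{\rm F}(H_0)e^{-uA},\qquad A_{ll'}=-A_{l'l}=-\frac{X_{ll'}}{E_l-E_{l'}},$$

setting $A_{ll'}=0$ when $|E_l-E_{l'}|$ is below a fixed cutoff.

The rotation preserves the entropy. It changes the densities by $O(h)$, since its first order is off-diagonal in $Z$. By (4), the linear effect of that change on the last two terms of (2) is the potential already contained in $H_0$. Up to $O(h^{3/2})$, therefore, $\Omega[\gamma]-\Omega_*$ has three contributions.

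- The reduced hopping inside the layers gives $-\frac h4(e_1+e_2)$, where $e_1,e_2$ are the kinetic energies per site of the two phases.
- The redirected interaction bonds give $\frac{hU}4[b^2-(\delta_2-\delta_1)^2]$.
- Expanding $\frac14\operatorname{tr}(H_0+uX)\gamma$ gives $-\frac h4\big\langle\sum_{ll'}X_{ll'}^2\,[f_{\rm F}(E_{l'})-f_{\rm F}(E_l)]/(E_l-E_{l'})\big\rangle$.

The terms of the last sum are non-negative, so the cutoff can be removed by monotone convergence. The coefficient of $h/4$ is then the tension

$$\tau=-e_1-e_2+Ub^2-U(\delta_2-\delta_1)^2-2\Pi,\tag{7a}$$

$$\Pi=\Big\langle\sum_\pm\frac{1\pm\epsilon/E}{2}\;\frac{f_{\rm F}(\epsilon-a_2)-f_{\rm F}(\pm E-a_1)}{\pm E-\epsilon-c}\Big\rangle .\tag{7b}$$

**If $\tau<0$ at a Maxwell point, then (6) holds.**

## 3 Phase diagram at zero temperature

### 3.1 The Maxwell point

Let $v<1$. Besides the HOM solution and the half filled AB-CDW with gap parameter $\Delta_0$, eq. (4) has a doped AB branch. Its instability was noted in ref. [3]. We check that it never attains (3).

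On this branch, with $\epsilon_{\rm F}=\sqrt{a^2-\Delta^2}$,

$$\frac1U=\int_{\epsilon_{\rm F}}^\infty\frac{\rho\,d\epsilon}{E},\qquad\delta=\int_0^{\epsilon_{\rm F}}\rho\,d\epsilon .$$

Differentiate the first equation and use $\int_{\epsilon_{\rm F}}^\infty\rho E^{-3}d\epsilon\le\rho(\epsilon_{\rm F})/[a(a+\epsilon_{\rm F})]$. This gives $da/d\epsilon_{\rm F}\le-1$, hence $d\nu/d\epsilon_{\rm F}\le v-1<0$.

The branch starts from the half filled solution at $\nu=\Delta_0$, and $d\Omega=-\delta\,d\nu>0$ along it. It therefore lies above the half filled solution, whose $\Omega$ is constant for $\nu\le\Delta_0$. It ends on the HOM branch, which is the only solution for $\nu>\Delta_0$. By continuity of $\Omega_*$ there is a Maxwell point with $0<\nu=a_1\le\Delta_0$, $\delta_1=0$ and $\delta_2=\delta_{\rm PS}$.

In the rest of this section $\Delta=\Delta_0$, $a=a_2$ and

$$x=\frac{\Delta^2}4,\qquad D=\frac{\delta_{\rm PS}}{\rho_0}=\int_0^ag\,d\epsilon,\qquad c=vD .$$

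Write $\Omega_*=-\rho_0(1+x\Gamma)$, so that $\rho_0x\Gamma$ is the condensation energy. The gap equation, the AB energy and the Maxwell condition are

$$\frac2v=e^x{\rm K}_0(x),\qquad1+x\Gamma=xe^x{\rm K}_1(x),\tag{8a}$$

$$2x\Gamma=vD^2+2\int_0^a(a-\epsilon)g\,d\epsilon,\tag{8b}$$

with modified Bessel functions ${\rm K}_0,{\rm K}_1$. The substitution $y=(E-\epsilon)/\Delta$ also gives

$$\Gamma=2\int_0^1y\,\tilde g(y)\,dy\le1,\qquad\tilde g(y)=e^{-x(1/y-y)^2/2}.\tag{9}$$

### 3.2 Absence of the first order transition HOM⟷AB-CDW

The gap equation implies $-e_1+Ub^2=\frac12\langle E\rangle=\rho_0(1+x\Gamma+2x/v)$. Moreover $-e_2=\rho(a)$, and

$$2\Pi=\int_{-\infty}^a\frac{1+\epsilon/E}{E-\epsilon-c}\,\rho\,d\epsilon+\int_a^\infty\frac{1-\epsilon/E}{E+\epsilon+c}\,\rho\,d\epsilon .$$

Move the dividing point from $a$ to $0$ and collect the difference of the integrands on $[0,a]$. The result is

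$$\frac\tau{\rho_0}=1+x\Gamma+\frac{2x}v+g(a)-vD^2-I_1-I_2,\tag{10a}$$

$$I_1=2\int_0^1\frac{y\,\tilde g\,dy}{1-\kappa^2y^2},\qquad I_2=\int_0^a\frac{2(2\epsilon+c)\,g\,d\epsilon}{\Delta^2-c(2\epsilon+c)} .\tag{10b}$$

All denominators are positive because $a+c=\nu\le\Delta$.

We bound (10) for $v\le0.88$, which covers $U\le2.2$. Put

$$\beta=\frac{(1+v)D^2}{2x},\qquad w=\frac{v\beta}2 .$$

Appendix B derives from (8) that

$$x\le\frac{v^3}4,\qquad1-\Gamma\le0.176\,v,\qquad1-\beta\le0.197\,v,\qquad\Gamma-\beta\le0.031\,v .\tag{11}$$

From $(1-\kappa^2y^2)^{-1}\ge1+\kappa^2y^2$ and $\tilde g\ge1-\frac x2(1/y-y)^2$ we obtain

$$I_1\ge\Gamma+\frac{\kappa^2}2\Big(1-\frac x3\Big),\qquad\kappa^2=\frac{v^2\beta}{2(1+v)} .$$

Next use the variable $z=\int_0^\epsilon g\le\epsilon$. Since $dg/dz=-\epsilon\le-z$, we have $g(a)\le1-D^2/2$.

The function $2s/(\Delta^2-cs)$ is increasing, so replacing $s=2\epsilon+c$ by $2z+c$ lowers $I_2$. Its fourth derivative is positive, so its cubic Taylor polynomial at $z=D/2$ is a further lower bound. Integrating over $0\le z\le D$ gives

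$$I_2\ge\frac\beta{1-w}+\frac{\beta w}{3(1+v)^2(1-w)^3}.$$

Inserting these three bounds in (10a) yields

$$\begin{aligned}\frac\tau{\rho_0}\le{}&x\Big[\frac2v+\Gamma-\beta-\frac{v\beta}{1+v}\Big]+(2-\Gamma-\beta)-\frac{v^2\beta(1-x/3)}{4(1+v)}\\&-\frac{v\beta^2}{2(1-w)}\Big[1+\frac1{3(1+v)^2(1-w)^2}\Big].\end{aligned}\tag{12}$$

By (11), $\beta/(1+v)\ge0.439$ and $x\le0.171$. The first three terms of (12) are therefore at most $v^2/2-0.1v^4$, $\;0.373v$ and $-0.103v^2$, respectively.

The magnitude of the last term increases with $\beta$, so we may set $\beta=1-0.197v$ in it. Then

$$\beta^2-(1-w)(1+0.083v)\ge v\,(0.023-0.0182v-0.0082v^2)>0,$$

$$(1+v)(1-w)\le(1+v)\Big(1-\frac v2+\frac{v^2}{10}\Big)\le1.2 .$$

Hence the last term is at most $-v(0.615+0.051v)$. Altogether,

$$\frac{\tau}{\rho_0v}\le-0.242+0.346\,v-0.1\,v^3<-0.005 ,\tag{13}$$

because the cubic is increasing on $[0,0.88]$ and is below $-0.005$ at the end point.

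Thus the tension is negative for all $0<U\le2.2$, and statement 1 follows from (6).

### 3.3 Leading order at weak coupling

The tension vanishes as $U\to0$. To obtain a gain of leading order, we let the sign of the AB-CDW change across each homogeneous layer, as in ref. [9].

Use three groups of directions with fractions $1-h,\ h/2,\ h/2$ and parities $Z_0,Z_1,Z_2$. Let $\gamma$ be the Fermi projector of

$$H=K+\frac{\alpha\Delta}2(Z_1+Z_2)Z_0-\nu,\qquad h=\theta\Delta^2 .\tag{14}$$

We keep $\theta>0$ and $\alpha\approx1$ fixed as $U\to0$. By (8) and (11), $\Delta$ is exponentially small and $\nu/\Delta\to1/\sqrt2$.

The symmetries of (14) force the density to have the form

$$m=\delta'+\delta''Z_1Z_2-\frac{b'}2(Z_1+Z_2)Z_0 .$$

Its average over $Z_0$ vanishes at $\nu=0$ by particle-hole symmetry and increases with $\nu$. Hence $|\delta''|\le\delta'$. The min-max principle gives $\delta'\le\rho_0(\nu+\alpha\Delta)$. These two components thus cost an interaction energy $O(U\Delta^2)$.

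The component $b'$ enters $\Omega[\gamma]-N^{-1}\operatorname{tr}\varphi(H)$ as $\alpha\Delta b'/2-U(1-h)b'^2/4$. Bounding this by its maximum gives

$$\Omega[\gamma]\le\frac1N\operatorname{tr}\varphi(H)+\frac{\alpha^2\Delta^2}{4U(1-h)}+O(U\Delta^2).\tag{15}$$

Appendix C evaluates the right side. For $\alpha=1+O(\theta)$,

$$\limsup_{U\to0}\frac{2(\Omega[\gamma]-\Omega_*)}{\rho_0\Delta^2}\le\frac{(\alpha-1)^2}2+\theta(\alpha-1)+\frac{1+\ln2}4\,\theta^2+O(\theta^3).\tag{16}$$

At $\alpha=1-\theta$ this equals $-\frac14(1-\ln2)\theta^2+O(\theta^3)$. Fixing a small $\theta$, we obtain $\Omega[\gamma]\le\Omega_*-c_0\Delta^2$ for all small $U$, with $c_0>0$ independent of $U$.

Now let $\delta_{\rm PS}\le\delta\le(1+c_1)\delta_{\rm PS}$, and let $\nu'$ be the HOM chemical potential at $\delta$. Raising $\nu$ to $\nu'$ lowers $\Omega_*$ by $O(c_1\Delta^2)$ and does not raise $\Omega[\gamma]$. For small $c_1$ the trial state therefore lies below the tangent to the smooth HOM energy curve at $\delta$. A small admixture of it lowers the energy, so (6) holds with $\nu'$. This proves statement 3.

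## 4 Phase diagram at finite temperatures

Consider any Maxwell point at $T>0$ and small $U$. All constants in this section are uniform in $T$ and $\nu$. We set $a=a_1\ge0$ and

$$\lambda=\max(T,\Delta,a),\qquad r=\Delta/\lambda .$$

### 4.1 The Maxwell point

Let $\sum'$ denote $2\pi T$ times the sum over positive fermionic Matsubara frequencies $\omega$. Define

$$\zeta=\omega-ia,\qquad q=\sqrt{\zeta^2+\Delta^2},\qquad y=\frac{q-\zeta}\Delta=\frac\Delta{q+\zeta},\qquad M_k={\sum}'\frac{y^k}q .$$

The numbers $q$ and $\zeta$ lie in the same quadrant, and $q^2=(\zeta+i\Delta)(\zeta-i\Delta)$. It follows that

$$\operatorname{Re}q\ge\omega,\qquad|y|\le1,\qquad|q+\zeta|\ge\frac{\omega+\lambda}C,\qquad|q|^2\ge\frac{\omega(\omega+\lambda)}C .\tag{17}$$

In particular $\sum'|y^k/q|=O(r^k)$ for $k\ge1$.

The Gaussian averages are expressed through

$$R(p)=\sqrt{\frac2\pi}\int_0^\infty e^{-t^2/2-pt}dt,\qquad\Big\langle\frac1{\pm ip-\epsilon}\Big\rangle=\mp i\pi\rho_0R(p).$$

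Here $R(0)=1$ and $|R^{(k)}(p)|\le C_k(1+\operatorname{Re}p)^{-k-1}$ for $\operatorname{Re}p\ge0$. The Matsubara representation of $\phi$ is

$$\phi(a,0)-\phi(a,\Delta)=\rho_0{\sum}'\operatorname{Re}\int_\zeta^qR(p)\,dp .\tag{18}$$

Its $\Delta$-derivative gives the gap equation $1/v=\sum'\operatorname{Re}[R(q)/q]$. By (17) the sum is at most $C\ln(2+1/\lambda)$. So $\lambda$ and $\varepsilon:=\lambda\ln(1/\lambda)$ are smaller than any power of $v$.

With $\delta_0(a)=-\partial_a\phi(a,0)$, the $a$-derivative of (18) gives

$$\delta_0(a)-\delta_1=\rho_0{\sum}'\operatorname{Im}\Big[R(\zeta)-\frac\zeta qR(q)\Big]=\rho_0\Delta\,[\operatorname{Im}M_1+O(r\varepsilon)].\tag{19}$$

Indeed, replacing $R$ by 1 changes each term by at most $C|q-\zeta|/(1+\omega)$.

In particular $0\le a_2\le a+U\delta_1=O(\lambda)$, and $\delta_0'=\rho_0+O(\lambda^2)$ between $a_2$ and $a$. The relation $c=U[\delta_0(a-c)-\delta_1]$ now yields

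$$\kappa=v\operatorname{Im}M_1+O(v^2r).\tag{20}$$

Equality of the two grand potentials reads

$$\Big[\phi(a,0)-\phi(a,\Delta)-\frac{\Delta^2}{2U}\Big]+\Big[\int_{a-c}^a\delta_0-\frac c2(\delta_1+\delta_2)\Big]=0 .$$

By (18) and the gap equation, the first bracket is $\rho_0\sum'\{\operatorname{Re}[(q-\zeta)^2/2q]+O(|q-\zeta|^2)\}$. By the trapezoidal rule, the second is $\frac c2[\delta_0(a)-\delta_1]+O(|c|^3)$. Dividing by $\rho_0\Delta^2/2$ gives

$$\operatorname{Re}M_2=-\kappa\operatorname{Im}M_1+O(r^2\varepsilon).\tag{21}$$

### 4.2 Absence of the first order transition HOM⟷AB-CDW

With $B=(q-\zeta)/2q$ and $\zeta_2=\zeta+ic$, the momentum-diagonal Green functions of the two phases are

$$G_1=\frac{1-B}{iq-\epsilon}+\frac B{-iq-\epsilon},\qquad G_2=\frac1{i\zeta_2-\epsilon}.$$

Summing over all frequencies, $e_i=T\sum\langle\epsilon G_i\rangle$ and $\Pi=-T\sum\langle G_1G_2\rangle$. Partial fractions give

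$$\begin{aligned}-e_1-e_2-2\Pi=\rho_0{\sum}'\operatorname{Re}\Big\{&2B\,\frac{R(q)+R(\zeta_2)}{q+\zeta_2}\\&+2(1-B)\frac{R(q)-R(\zeta_2)}{q-\zeta_2}-R'(q)-R'(\zeta_2)\Big\}.\end{aligned}$$

The braces equal $4B/(q+\zeta_2)$ up to $O(|B|)+O(|q-\zeta_2|^2(1+\omega)^{-4})$. By (17) these errors sum to $O(r^2\varepsilon)$. The two interaction terms in (7a) obey the same bound. Using (20) and (21), we find

$$\begin{aligned}\frac\tau{2\rho_0}&={\sum}'\operatorname{Re}\frac{y^2}{q(1+i\kappa y)}+O(r^2\varepsilon)\\&=-v\operatorname{Im}M_1\,\operatorname{Im}(M_1-M_3)+O(v^2r^2).\end{aligned}\tag{22}$$

It remains to bound both imaginary parts below by a constant times $r$.

By (17) and dominated convergence, $M_k/r^k$ extends to a continuous function of $(T,\Delta,a)/\lambda$ on a compact set. At $T=0$ the sum is read as an integral. At $a=0$ every term of $M_2/r^2$ is positive, whereas (21) requires $\operatorname{Re}M_2/r^2=O(v)$. Thus $a/\lambda$ stays away from zero for small $v$. By compactness it suffices to prove positivity for $a>0$.

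For $\Delta=0$, both imaginary parts divided by $r$ reduce to $\frac\lambda2\sum'\operatorname{Im}\zeta^{-2}$, which is positive.

For $\Delta>0$, use $y^k/q=-k^{-1}\partial_\omega y^k$ and the residue theorem:

$$M_k=\frac1k\int_{-\infty}^\infty[-f_{\rm F}'(s-a)]\,Y(s)^k\,ds .$$

Here $Y(s)$ is the boundary value of $y$ at $\zeta=-is$. There are two ranges of positive $s$.

- For $s=\Delta\sin\vartheta$ with $0<\vartheta\le\pi/2$, one has $Y=e^{i\vartheta}$ and $\operatorname{Im}(Y-Y^3/3)=\frac43\sin^3\vartheta$.
- For $s>\Delta$, one has $Y=it$ with $0<t<1$, and $\operatorname{Im}(Y-Y^3/3)=t+t^3/3$.

So $\operatorname{Im}Y$ and $\operatorname{Im}(Y-Y^3/3)$, which are odd in $s$, are positive for $s>0$. For $a>0$ the thermal weight is larger at $s>0$ than at $-s$. Both integrals are therefore positive.

Hence $\tau\le-vr^2/C<0$ at every Maxwell point once $U\le U_0$. Together with sect. 3.2 this proves statement 2.

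## 5 Discussion

A Maxwell construction describes equilibrium only if interfaces between the two phases do not lower the free energy. For spinless fermions in infinite dimensions this condition fails in a wide range.

At $T=0$ the interval with incommensurate order contains all of $(0,2.2]$, compared with $(0.572,1.914)$ in ref. [3]. The threshold $U_{\rm IPL}$ disappears, and with it the weak coupling type of phase diagram in which incommensurate order needs a finite temperature. Since the entropy per site is at most $\ln2$, the order found in sect. 3 also persists to small positive temperatures for each $U$ and $\delta$.

The layered states were missed for two reasons. Their amplitude is not constant, so they lie outside the product ansatz. They are also not small perturbations of either phase, so a divergent susceptibility need not announce them.

The variational bounds carry over, with $U$ doubled, to the extended Hubbard model with vanishing on-site interaction. They exclude the phase separated ground state of ref. [4] in that case. We have no proof for nonzero on-site interaction.

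Several questions remain open. We have not identified the optimal density profile or decided whether it coexists with one of the commensurate phases. The number $2.2$ is only the limit of the estimates in sect. 3.2, and $U_0$ and $c_1$ have not been computed. Finally, (6) concerns $d\to\infty$ and does not assert long-range order at fixed $d$.

## Appendix A

We prove the lemma in two steps. The first uses the known method of conditioning on a few measured sites [13, 14].

**Reduction to (2).** Select each site independently with probability $t$ and measure its occupation. Let $\gamma$ be the one-particle density matrix and $C_{ij}$ the density covariance after the measurement. Write $\mathbb E$ for the average over selections and outcomes.

Density correlations are preserved on average. The kinetic energy, which is at most $N/2$ in modulus, is multiplied by $(1-t)^2$. Dephasing increases entropy, and quasi-free states maximise it at given $\gamma$. The original entropy is therefore at most $\mathbb E\,\mathcal S(\gamma)+tN\ln2$.

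Measuring one more site $j$ lowers $C_{ii}$ on average by $C_{ij}^2/C_{jj}\ge4C_{ij}^2$. Thus

$$\frac d{dt}\,\mathbb E\sum_iC_{ii}\le-4\,\mathbb E\sum_{ij}C_{ij}^2 .$$

Since $\sum_iC_{ii}\le N/4$, some $t\le d^{-1/3}$ has $\mathbb E\sum C_{ij}^2\le Nd^{1/3}/16$.

Both $J=P$ and $J=P^2(1-P^2)$ satisfy $\sum J_{ij}^2\le N/2d$. The Cauchy–Schwarz inequality gives $\mathbb E|\sum J_{ij}C_{ij}|\le Nd^{-1/3}$. Up to $O(d^{-1/3})$, then, $\mathbb E\,\Omega[\gamma]$ is at most the original grand potential, and $\mathbb E\,\overline{mP^2(1-P^2)m}$ is at most $W$.

Since $\Omega[\gamma]$ is bounded, we can select a single outcome with the same properties up to $o(1)$. It suffices to bound $\Omega[\gamma]$ when $\overline{mP^2(1-P^2)m}\to0$.

**Reduction to (3).** Define the local fields

$$\delta=\tfrac12P(1+P)m,\qquad b=\tfrac12P(1-P)m .$$

They satisfy $\delta+b=Pm$ and $\delta-b=P^2m$, so $|\delta_i|+|b_i|\le\frac12$. Also $(1-P)\delta=(1+P)b=\frac12P(1-P^2)m\to0$ in mean square. Hence $\delta_i-\delta_j$ and $b_i+b_j$ tend to zero in mean square over bonds. Furthermore

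$$\overline\delta=\overline m,\qquad\overline{\delta^2-b^2}=\overline{mPm}+o(1).$$

Fix $\varepsilon>0$. Let $(a_i,\Delta_i)$ maximise $\phi+a\delta_i+\Delta b_i-\varepsilon(a^2+\Delta^2)$, and call the maximum $F_\varepsilon(\delta_i,b_i)$. By strong concavity the maximiser is a bounded Lipschitz function of $(\delta_i,b_i)$, with $a$ even and $\Delta$ odd in $b$. So $a_i-a_j$ and $\Delta_i+\Delta_j$ also tend to zero over bonds.

Put $V=\Delta-a$. The Gibbs principle gives

$$\operatorname{tr}K\gamma-T\mathcal S(\gamma)\ge\operatorname{tr}\varphi(K+V)-N\,\overline{Vm}.$$

We have $P^2V-V\to0$, and fields that change sign across bonds have vanishing averages. Therefore $-\overline{Vm}=\overline{a\delta+\Delta b}+o(1)$.

Because $K_{ij}^2=P_{ij}$, the matrices $Ka-aK$ and $K\Delta+\Delta K$ tend to zero in normalised Hilbert–Schmidt norm. All moments of $K$ are bounded. By Hölder's inequality we may thus reorder the factors in $N^{-1}\operatorname{tr}(K+V)^n$ as if $a$ commuted and $\Delta$ anticommuted with $K$.

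Each ordered term is $\langle\epsilon^j\rangle\,\overline{a^k\Delta^l}+o(1)$, and it tends to zero for odd $l$. These are the moments of the $2\times2$ matrix $\epsilon\sigma_3+\Delta_i\sigma_1-a_i$, averaged over $\epsilon$ and $i$. Its spectral distribution has Gaussian tails, so the method of moments applies along subsequences and gives

$$N^{-1}\operatorname{tr}\varphi(K+V)=\overline{\phi(a_i,\Delta_i)}+o(1).$$

Consequently

$$\Omega[\gamma]\ge\min_{\delta,b}\Big[F_\varepsilon(\delta,b)+\frac U2(\delta^2-b^2)-\nu\delta\Big]-o(1).$$

As $\varepsilon\to0$, the continuous functions $F_\varepsilon$ increase to the supremum in (3) on a compact set. The minima therefore converge to $\Omega_*$. ∎

## Appendix B

We prove (11) for $v\le0.88$. Write

$$k(x)=e^x{\rm K}_0(x)=\int_{-\infty}^\infty\frac{\exp(-xe^s)}{\sqrt{1+2e^{-s}}}\,ds .$$

The integrand is jointly log-concave in $(\ln x,s)$. Marginals of log-concave functions are log-concave [15], so $\ln(xk^3)$ is concave in $\ln x$.

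At $x=\frac18$ the Bessel series give $k=2.5018\ldots$ and $xe^x{\rm K}_1=1.1092\ldots$. There $xk^3<1.958$, and the logarithmic slope $1+3x-3x{\rm K}_1/{\rm K}_0$ lies between $0$ and $0.046$. For $x\le0.19$ it follows that

$$xk^3\le1.958\cdot1.52^{0.046}<2,$$

which is $x\le v^3/4$. At $x=0.19$ this forces $v>0.91$. As $v$ increases with $x$, the range $v\le0.88$ is covered, and $x\le0.171$ in it.

Next use $(x{\rm K}_1)'=-x{\rm K}_0$, together with ${\rm K}_0(x')\le{\rm K}_0(x)+\ln(x/x')$ for $x'\le x$. These give $1-x{\rm K}_1\le\frac{x^2}2{\rm K}_0+\frac{x^2}4$. Since $e^x(1-x^2/4)\ge1+x+0.23x^2$ for $x\le0.171$, eq. (8a) yields

$$1-\Gamma\le x\Big(\frac1v-0.23\Big)\le\frac{v^2}4(1-0.23v)\le0.176\,v .$$

In the variable $z=\int_0^\epsilon g$, the last term of (8b) is $2\int_0^Dz\,dz/g\ge D^2$. Hence $\beta\le\Gamma\le1$ and $D^2\le v^3/[2(1+v)]<0.182$.

On the other hand, $d(g^2)/dz=-2\epsilon g\ge-2z$, so $g\ge\sqrt{1-z^2}$. The same term is therefore at most $2(1-\sqrt{1-D^2})\le D^2+D^4/3.6$. This gives

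$$\Gamma\le\beta+\frac v{7.2}\Big(\frac{v\beta}{1+v}\Big)^2\le\beta+0.031\,v .$$

Finally, suppose $\beta<1-0.197v$. Then $v\beta/(1+v)<0.387$, and the first inequality gives $\Gamma<1-0.176v$, a contradiction. ∎

## Appendix C

We derive (16). The blocks of (14) are the $8\times8$ matrices

$$H_{u,\alpha}=\xi\sigma_3+u_1X_1+u_2X_2+\frac{\alpha\Delta}2(Z_1+Z_2)\sigma_1-\nu .$$

The variables $\xi,u_1,u_2$ are independent Gaussians of variances $1-h,\ h/2,\ h/2$. Introduce

$$\Xi=\operatorname{tr}\big[\varphi(H_{u,\alpha})-\varphi(H_{0,\alpha})-\varphi(H_{u,0})+\varphi(H_{0,0})\big].$$

The right side of (15) is then

$$\frac18\langle\Xi\rangle+\frac12\phi(\nu,0)+\frac12\Big[\phi(\nu,\alpha\Delta)+\frac{\alpha^2\Delta^2}{2U}\Big]+o(\Delta^2).$$

Here $1-h$ has been replaced by 1 in terms of size $O(\Delta^2/U)$, at a cost $o(\Delta^2)$. The Maxwell condition gives $\phi(\nu,0)=\Omega_*+O(U\Delta^2)$. By the gap equation, the bracket is $\Omega_*+\rho_0\Delta^2\int_1^\alpha t\ln t\,dt+o(\Delta^2)$.

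Now measure energies in units of $\Delta$. Then $\nu\to1/\sqrt2$, and $u_1,u_2$ have variance $\theta/2$. The function $\Xi$ is bounded. For large $|\xi|$ it is $O((1+|u|)^3/\xi^2)$, because the $1/\xi$ terms cancel. By dominated convergence, the left side of (16) is at most

$$\int_1^\alpha t\ln t\,dt+\langle\Theta\rangle,\qquad\Theta(u)=\frac14\int\Xi\,d\xi,\tag{23}$$

and $\Theta$ grows at most polynomially.

To expand $\Theta$, represent differences of $\operatorname{tr}\varphi(H)$ by $-\pi^{-1}\int_0^\infty\ln|\det(i\omega-H)|\,d\omega$. For $\Xi$ the double integral converges absolutely, so we integrate over $\xi$ first. The two terms with $\alpha=0$ then cancel.

Define $\zeta=\omega-i\nu$, $q=\sqrt{\zeta^2+\alpha^2}$, $y=(q-\zeta)/\alpha$, and

$$G_\pm=(i\zeta-\xi\sigma_3\mp\alpha\sigma_1)^{-1},\qquad G_0=(i\zeta-\xi\sigma_3)^{-1}.$$

Their poles $\pm iq,\pm i\zeta$ lie in the first and third quadrants. On the line $\xi\in e^{-i\pi/4}\mathbb R$ these matrices are uniformly $O(1/(1+\omega+|\xi|))$.

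For small $u$, no zero of the determinant can reach that line, and none can reach the real axis when $\omega>0$. We may therefore rotate the contour to that line and expand in $u$, with an integrable remainder. With $s=u_1^2+u_2^2$ and $p=2u_1u_2$,

$$\begin{aligned}\Theta=\frac1{4\pi}\operatorname{Re}\int_0^\infty d\omega\int d\xi\,\operatorname{tr}\big[&2s\,G_+G_0+s^2(G_+G_0)^2\\&+p^2G_+G_0G_-G_0\big]+O(s^3).\end{aligned}$$

Residues give $\int\operatorname{tr}G_+G_0\,d\xi=2\pi y^2/q$ and, at $\alpha=1$,

$$\int\operatorname{tr}(G_+G_0G_\pm G_0)\,d\xi=2\pi\Big[\frac{y^5}{q^2}-\frac{y^2}{2q^3}\Big]\mp2\pi\Big[\frac1\zeta-\frac1q-\frac1{2q^3}\Big].$$

The frequency integrals follow from $d\omega=-q\,dy/y$.

- The integral of $y^2/q$ has real part $\frac12(1-\alpha^{-2})$.
- The first bracket integrates to $t^2/2-t+t/(1+t)$ at $t=y^2|_{\omega=0}=i$. Its real part is zero.
- The second bracket has the primitive $\ln[\zeta/(q+\zeta)]-\zeta/2q$. Its integral has real part $-\frac12(1+\ln2)$.

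Thus

$$\Theta=\frac s2(1-\alpha^{-2})+\frac{1+\ln2}4(u_1^2-u_2^2)^2+O\big(s^3+|\alpha-1|s^2\big).$$

We have $\langle s\rangle=\theta$ and $\langle(u_1^2-u_2^2)^2\rangle=\theta^2$. Values of $u$ outside the range of the expansion contribute an amount exponentially small in $1/\theta$. Inserting this in (23) gives (16). ∎
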